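\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\so}{\textsc{Steiner Orientation}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{The square-root threshold for approximating Steiner Orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of $k$-\so consists of a mixed graph and $k$ source--sink pairs. One has to direct the undirected edges so that as many sinks as possible become reachable from their sources. W{\l}odarczyk showed that approximating this problem within $(\log k)^{o(1)}$ is W[1]-hard. He asked whether this bound can be raised and whether any factor $o(k)$ is achievable.

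We answer both questions by showing that the right factor is $k^{1/2-o(1)}$. It is W[1]-hard to tell fully satisfiable instances from those in which at most $k^{1/2+o(1)}$ pairs can be satisfied. Conversely, we give a deterministic polynomial-time $\Oh(\sqrt k)$-approximation algorithm.

The lower bound comes from a self-reduction that arranges copies of the input along a Behrend-type system of unique paths. The reduction can be made polynomial, so it also excludes polynomial-time approximation within $n^{1-\eps}$ on $n$-vertex graphs unless NP $\subseteq$ co-RP. This exponent is optimal as well. A deterministic variant shows that the factor $n^{1/6-\eps}$ is NP-hard to achieve. The previous lower bound in terms of $n$ was $(\log n)^{o(1)}$.
\end{abstract}

\section{Introduction}

When a problem resists both polynomial-time approximation and exact parameterized algorithms, one can relax the two requirements together and look for an approximate solution in time $f(k)\cdot|I|^{\Oh(1)}$. To show that even this is impossible, one proves hardness of a \emph{gap problem}, in which the optimum is promised to be either large or small.

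The standard assumption FPT $\ne$ W[1] contains no gap, so the reduction has to create one. Reductions of this kind often pay for the gap with a steep increase of the parameter. Since the approximation factor is measured against the new parameter, the resulting lower bound may lie far below what algorithms achieve. In this paper we bring the two sides together, up to a factor $k^{o(1)}$, for a problem where they have been exponentially far apart.

\paragraph{Steiner Orientation}
A mixed graph has both arcs and undirected edges. In $k$-\so it comes with $k$ terminal pairs $(s_i,t_i)$, and we choose a direction for every undirected edge, aiming to create a directed $s_i$--$t_i$ path for as many $i$ as possible. The problem has been used to infer the direction of signals in biological networks~\cite{mbzs,elberfeld}.

Deciding whether all pairs can be satisfied is NP-hard, by a result of Arkin and Hassin~\cite{ah}. Cygan, Kortsarz, and Nutov~\cite{ckn} solved it in time $n^{\Oh(k)}$, Pilipczuk and Wahlstr\"om~\cite{pw} proved it W[1]-hard, and W{\l}odarczyk~\cite{wlo} placed it in W[1].

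On undirected graphs the maximization problem has an $\Oh(\log k/\log\log k)$-approximation~\cite{ckn}. For mixed graphs, Gamzu and Medina~\cite{gm}, improving on Elberfeld et al.~\cite{elberfeld}, obtained the factor $\Oh((nk)^{1/3})$. Once $n\ge k^2$, this is no better than the trivial factor $k$.

Under P $\ne$ NP, only the factors below $\frac87$ have been excluded~\cite{elberfeld}. For FPT algorithms, Chitnis, Feldmann, and Such\'y~\cite{cfs} excluded the factors below $\frac{20}{19}$ under Gap-ETH. The work closest to ours is that of W{\l}odarczyk~\cite{wlo}. He proved that $(\log k)^{o(1)}$-approximation is W[1]-hard, and that a polynomial-time $(\log n)^{o(1)}$-approximation would give randomized FPT algorithms for W[1]. To our knowledge these bounds have not been improved since; see~\cite{hanaka} for a recent account. His paper leaves open both whether stronger lower bounds hold and whether an $o(k)$-approximation exists.

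\paragraph{Related work}
Recent papers on orienting mixed graphs study structural parameters~\cite{hanaka} and the setting in which every pair of vertices is a terminal pair~\cite{horsch,hps}. In the wider area, surveyed in~\cite{survey}, the assumption FPT $\ne$ W[1] is now known to exclude any FPT $F(k)$-approximation for \textsc{$k$-Dominating Set}~\cite{klm} and any FPT $k^{o(1)}$-approximation for \textsc{$k$-Clique}~\cite{lin,kk}. We use none of these results and no PCP theorem.

Our proofs do build on several older ideas. From~\cite{wlo} we take the scheme of chaining copies of an instance by random arcs and applying a union bound over the ways in which the copies can fail. The layered graphs with unique paths that serve as our skeleton go back to Behrend~\cite{behrend} and Ruzsa and Szemer\'edi~\cite{rs}. They are a standard source of lower bounds for shortcut sets and reachability preservers~\cite{hesse,hp,ab}, and related constructions occur in hardness proofs for directed cuts~\cite{ck} and for reachability diameter~\cite{ty}. Splitting at random the lines through each point of an incidence structure is a known method in Ramsey theory~\cite{dr,mv}. Finally, our algorithm follows the outline of~\cite{elberfeld,gm}: either the chosen paths have few conflicts, or many pairs can be served through a common junction. There the junction is a single vertex. We show how to use an entire path instead, which removes the dependence on $n$.

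\section{Overview of the results}

The main result raises the gap from $(\log k)^{o(1)}$ to $k^{1/2-o(1)}$ under the same assumption as in~\cite{wlo}.

\begin{restatable}{theorem}{mainso}\label{thm:main}
Let $\alpha(k)=\sqrt k\cdot 2^{-3\sqrt{\log k\log\log k}}$. Given an instance of $k$-\so, with $k$ larger than any fixed constant, it is \emph{W[1]}-hard to decide which of the following holds:
\begin{enumerate}
\itemsep0em
\item some orientation satisfies all $k$ pairs, or
\item no orientation satisfies more than $k/\alpha(k)$ pairs.
\end{enumerate}
\end{restatable}

In particular, if FPT $\ne$ W[1], then no FPT algorithm has approximation factor $\Oh(k^{1/2-\eps})$ for any $\eps>0$. The reduction of~\cite{wlo} turns $p$ terminal pairs into $2^{q^{\Oh(p)}}$ pairs to obtain gap $q$. Ours needs $q^{2+o(1)}$ pairs when $q$ is large compared to $p$. This is economical enough to start from an NP-hard problem.

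\begin{restatable}{theorem}{polyso}\label{thm:poly}
Let $0<\eps<1$. Unless \emph{NP} $\subseteq$ \emph{co-RP}, no polynomial-time algorithm can decide, for an instance of \so with $n$ vertices and $k$ distinct pairs, which of the following holds:
\begin{enumerate}
\itemsep0em
\item some orientation satisfies all $k$ pairs, or
\item no orientation satisfies more than $k/\max\{n,\sqrt k\}^{1-\eps}$ pairs.
\end{enumerate}
\end{restatable}

At the price of a smaller exponent, the assumption can be weakened to P $\ne$ NP.

\begin{restatable}{theorem}{detso}\label{thm:det}
Let $0<\eps<\frac16$. Given an instance of \so with $n$ vertices and $k$ distinct pairs, it is \emph{NP}-hard to decide which of the following holds:
\begin{enumerate}
\itemsep0em
\item some orientation satisfies all $k$ pairs, or
\item no orientation satisfies more than $k/\max\{n,k\}^{1/6-\eps}$ pairs.
\end{enumerate}
\end{restatable}

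\paragraph{A matching algorithm}
Call a terminal pair \emph{routable} if there is an orientation that satisfies it.

\begin{restatable}{theorem}{algso}\label{thm:alg}
There is a deterministic polynomial-time algorithm that, given an instance of \so with $\ell$ routable pairs, finds an orientation satisfying at least $\sqrt\ell/5$ pairs.
\end{restatable}

The optimum is at most $\ell\le k$, so this is a $5\sqrt k$-approximation. Hence the exponent $\frac12$ in Theorem~\ref{thm:main} is best possible, and FPT running time gives no better exponent than polynomial time unless FPT $=$ W[1]. When the pairs are distinct we have $\sqrt k\le(nk)^{1/3}\le n$. Thus the guarantee is, up to a constant, never worse than that of~\cite{gm}, and the exponent in Theorem~\ref{thm:poly} is best possible too.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:technique} explains the reduction informally. Theorems~\ref{thm:main} and~\ref{thm:poly} are proved in Section~\ref{sec:so}, and Theorem~\ref{thm:det} in Section~\ref{sec:det}. Section~\ref{sec:alg} presents the algorithm and does not depend on the hardness proofs.

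\section{Preliminaries}\label{sec:prelim}

\paragraph{Fixed parameter tractability}
An \emph{FPT algorithm} processes an instance $I$ with parameter $k$ in time $f(k)\cdot|I|^{\Oh(1)}$ for a computable $f$. A \emph{parameterized reduction} is a many-one reduction computed by an FPT algorithm, in which the new parameter is bounded by a computable function of the old one. Such reductions preserve W[1]-hardness. We also refer to the classical class co-RP. It consists of the languages with a randomized polynomial-time algorithm that accepts every YES-instance and rejects every NO-instance with probability at least $\frac12$.

\paragraph{Approximation algorithms and gap problems}
A maximization algorithm has \emph{factor} $\alpha\ge1$ if its solution always has value at least $1/\alpha$ times the optimum. In a problem with \emph{gap} $q>1$, the optimum is promised to be either $k$ or at most $k/q$, and we must tell which. Any algorithm with factor less than $q$ solves this problem.

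\paragraph{Problem definition}
A mixed graph $G=(V,A,E)$ has a set $A$ of \emph{arcs} and a set $E$ of undirected \emph{edges}. An \emph{orientation} gives one direction to each edge. Walks, paths, and cycles in $G$ traverse arcs forwards and edges in either direction; paths and cycles do not repeat vertices or edges. We say that $u$ \emph{reaches} $v$ if $G$ has a $u$--$v$ path, or equivalently a $u$--$v$ walk. An orientation \emph{satisfies} $(s,t)$ if it contains a directed $s$--$t$ path. So $(s,t)$ is routable exactly when $s$ reaches $t$.

\begin{center}
\fbox{\parbox{0.85\columnwidth}{
$k$-\so\\[0.3em]
\begin{tabular}{rp{0.66\columnwidth}}
\textit{Input:} & a mixed graph $G$ and a list $\T$ of pairs $(s_1,t_1),\dots,(s_k,t_k)$\\
\textit{Parameter:} & $k$\\
\textit{Task:} & orient $G$ so as to satisfy as many pairs of $\T$ as possible
\end{tabular}}}
\end{center}

As in~\cite{wlo}, we write $S(G,\T)$ for the optimum, and $G\{s,i\}$, $G\{t,i\}$ for the vertices $s_i$, $t_i$ of $G$. Our lower bounds rest on the following known results.

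\begin{fact}\label{fact:hard}
Deciding whether $S(G,\T)=|\T|$ is \emph{NP}-hard~\cite{ah}. It is \emph{W[1]}-hard when parameterized by $|\T|$~\cite{pw}.
\end{fact}

Repeating a pair in the list does not affect the answer to this question, so we may \emph{pad} an instance to any larger number of pairs. In the reductions, the input has $p$ pairs and the output has $k$ pairs. We write $[m]$ for $\{1,\dots,m\}$, $\log$ for the binary logarithm, and $\ln$ for the natural one.

\section{The gap amplification technique}\label{sec:technique}

This section only provides intuition. Suppose that $(G,\T)$ has $p$ pairs and that they cannot all be satisfied. Then in each oriented copy of $G$ some index in $[p]$ is blocked. Imagine a traveler who must cross $L$ copies of $G$, using a randomly prescribed terminal pair in each. For a fixed orientation, the traveler gets through with probability at most $(1-\frac1p)^L$. So about $p\ln q$ copies suffice for gap $q$.

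However, the orientation is chosen after the prescriptions. With $N$ copies in total there are $p^N$ ways to choose the blocked indices, and a union bound leaves room for about $N\log p$ successful travelers. We therefore need many more travelers than copies, so each copy must be heavily shared.

Sharing creates a second difficulty. A terminal pair specifies only where a journey starts and ends. A traveler might leave a copy along somebody else's arc, bypass the blocked index, and return later. In~\cite{wlo} this is prevented by duplicating the entire instance whenever a layer is added. The size then grows exponentially with the number of layers.

We prevent detours by convexity instead. The copies in each layer are indexed by the points of a box in $\mathbb Z^d$. A traveler has a starting point and a velocity $v$, and moves by $v$ from each layer to the next. All permitted velocities have the same Euclidean length, so the only way to arrive at the right point of the last layer is to move in a straight line. For large $d$ a sphere can contain almost as many lattice points, in the sense of exponents, as the surrounding box. This gives $k=N^{2-o(1)}$ travelers, of whom only $N^{1+o(1)}$ can succeed.

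\section{Inapproximability of \so}\label{sec:so}

The next lemma summarizes the self-reduction. We derive two theorems from it and then prove it in Section~\ref{sec:step}.

\begin{lemma}\label{lem:gap}
Let $(G,\T_G)$ be an instance of \so with $p\ge2$ pairs, where $p$ is a power of two. Let $d,r\ge2$ and $L\ge pd\ln r$ be integers, and put $N=L\cdot(2Lr)^d$. A randomized procedure, running in time polynomial in $|G|$ and $N$, builds an instance $(H,\T_H)$ with $k$ distinct pairs such that:
\begin{enumerate}
\itemsep0em
\item $(Lr)^d\cdot r^{d-2}/d\le k\le (Lr)^d\cdot r^d$,
\item $|V(H)|=N\cdot|V(G)|$,
\item $S(G,\T_G)=p$ implies $S(H,\T_H)=k$ (Completeness),
\item $S(G,\T_G)<p$ implies $S(H,\T_H)\le pN$ with probability at least $\frac12$ (Soundness).
\end{enumerate}
There is also a deterministic procedure, with running time $f(p,d,r,L)\cdot|G|^{\Oh(1)}$ for a computable $f$, whose output has these properties with certainty.
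\end{lemma}

For W[1]-hardness we let the dimension $d$ grow with the parameter.

\mainso*
\begin{proof}
We reduce from the problem of Fact~\ref{fact:hard}. Pad the input so that $p$ is the next power of two that is at least $16$, or at least any larger constant we wish. Apply the deterministic procedure of Lemma~\ref{lem:gap} with
$$d=p,\qquad r=d^d,\qquad L=d^4 .$$
This is allowed because $pd\ln r=d^3\ln d\le L$. The procedure runs in FPT time and $k$ is bounded by a computable function of $p$. Fully satisfiable inputs give fully satisfiable outputs.

For all other inputs $S(H,\T_H)\le pN$. By property~(1),
$$\frac{(pN)^2}{k}\le\frac{d^2\cdot L^2\,4^d(Lr)^{2d}\cdot d}{(Lr)^d\,r^{d-2}}=d^3\,4^dL^{d+2}r^2=4^d\,d^{6d+11}\le d^{8d}.$$
Property~(1) also gives $k\ge r^d=d^{d^2}$, so $k$ is as large as we wish. Moreover $\log k\ge d^2\log d$ and $\log\log k\ge2\log d$, whence $\sqrt{\log k\log\log k}\ge\sqrt2\,d\log d$. As $4<3\sqrt2$, we conclude that
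$$S(H,\T_H)\le\sqrt k\cdot2^{4d\log d}\le\sqrt k\cdot2^{3\sqrt{\log k\log\log k}}=k/\alpha(k).$$
\end{proof}

For a polynomial reduction we keep the dimension constant.

\polyso*
\begin{proof}
Fix $d\ge2$ with $d^2-2d-5\ge(1-\eps)(d^2+2d+4)$. Take an instance of the NP-hard problem of Fact~\ref{fact:hard}. Pad it so that $p$ is a power of two, polynomial in the input size, with $p\ge|V(G)|$, $p\ge2^d$, and $p\ge d^2\ln p$. Apply the randomized procedure of Lemma~\ref{lem:gap} with $r=p^d$ and $L=p^2\ge pd\ln r$.

We have $N\le p^{d^2+2d+3}$, so this takes polynomial time. By properties (1) and (2),
$$n=|V(H)|\le pN\le p^{d^2+2d+4},\qquad p^{2d^2-1}\le k\le p^{2d^2+2d}.$$
Therefore
$$\frac{k}{pN}\ge p^{d^2-2d-5}\ge\left(p^{d^2+2d+4}\right)^{1-\eps}\ge\max\{n,\sqrt k\}^{1-\eps}.$$
A YES-instance is thus always mapped to case~(1), and a NO-instance is mapped to case~(2) with probability at least $\frac12$. An algorithm separating the two cases would put an NP-hard problem in co-RP.
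\end{proof}

\subsection{The gap amplifying step}\label{sec:step}

We separate the skeleton of the construction from the instance that is placed on it.

\begin{definition}[Route system]
A \emph{route system} with $L\ge2$ layers consists of disjoint finite sets $X_1,\dots,X_L$, whose elements are \emph{sites}, and a set $\R\subseteq X_1\times\dots\times X_L$ of \emph{routes}. The \emph{links} of a route $\rho=(\rho_1,\dots,\rho_L)$ are the pairs $(\rho_i,\rho_{i+1})$. The system is \emph{rigid} if
\begin{enumerate}
\itemsep0em
\item[(R1)] no two routes have a common link, and
\item[(R2)] each route $\rho$ is the only $\rho_1$--$\rho_L$ path in the directed graph formed by all links.
\end{enumerate}
\end{definition}

\begin{definition}[Coloring]
A \emph{$p$-coloring} of a route system is a function $c\colon\R\times[L]\to[p]$. A \emph{blocking} is a function $\kappa$ from the sites to $[p]$. A route $\rho$ \emph{survives} $\kappa$ if $c(\rho,i)\ne\kappa(\rho_i)$ for all $i\in[L]$. We denote by $\sigma(c)$ the largest number of routes that survive a single blocking.
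\end{definition}

\paragraph{Building the layers}
Take an instance $(G,\T_G)$ with $p$ pairs, a rigid route system, and a $p$-coloring $c$. The graph $H$ contains a separate copy $G_z$ of $G$ for each site $z$. For each route $\rho$ and each $i\in[L-1]$, it also contains the arc
$$e_{\rho,i}=\big(G_{\rho_i}\{t,c(\rho,i)\},\ G_{\rho_{i+1}}\{s,c(\rho,i+1)\}\big).$$
The list $\T_H$ has one pair for each route $\rho$, namely
$$\big(G_{\rho_1}\{s,c(\rho,1)\},\ G_{\rho_L}\{t,c(\rho,L)\}\big).$$
These pairs are distinct, since by (R2) a route is determined by its ends.

\begin{lemma}\label{lem:compose}
If $S(G,\T_G)=p$, then $S(H,\T_H)=|\R|$. Otherwise $S(H,\T_H)\le\sigma(c)$.
\end{lemma}
\begin{proof}
In the first case, orient every copy so that it satisfies all its $p$ pairs. For a route $\rho$, take in each $G_{\rho_i}$ a directed path for the pair with index $c(\rho,i)$. The arcs $e_{\rho,i}$ join these paths into a path for the pair of $\rho$.

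In the second case, fix any orientation of $H$. For each site $z$, let $\kappa(z)$ be the index of a pair that is not satisfied within $G_z$. Suppose that the pair of a route $\rho$ is satisfied by a directed path $P$. Every arc between different copies follows a link, and so leads to the next layer. Hence the sites of the copies visited by $P$ form a $\rho_1$--$\rho_L$ path of links. By (R2) this path is $\rho$. By (R1) the only arc from $G_{\rho_i}$ to $G_{\rho_{i+1}}$ is $e_{\rho,i}$. So for every $i\in[L]$, the part of $P$ inside $G_{\rho_i}$ leads from $G_{\rho_i}\{s,c(\rho,i)\}$ to $G_{\rho_i}\{t,c(\rho,i)\}$. It follows that $c(\rho,i)\ne\kappa(\rho_i)$ for all $i$. Thus only the pairs of routes surviving $\kappa$ can be satisfied.
\end{proof}

Rigid systems are supplied by the classical convexity argument~\cite{behrend,hesse}, which we include for completeness. Call a finite set $B\subseteq\mathbb Z^d$ \emph{strictly convex} if, for all $m\ge1$ and $v,v_1,\dots,v_m\in B$, the equality $v_1+\dots+v_m=mv$ forces $v_1=\dots=v_m=v$.

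\begin{lemma}\label{lem:lines}
Let $Q,B,X\subseteq\mathbb Z^d$ be finite and $L\ge 2$. Suppose that $B$ is strictly convex and that $x+(i-1)v\in X$ for all $x\in Q$, $v\in B$, $i\in[L]$. Then the layers $X_i=\{i\}\times X$ and the routes
$$\big((i,\;x+(i-1)v)\big)_{i=1}^L,\qquad x\in Q,\ v\in B,$$
form a rigid system with $|Q|\cdot|B|$ routes. Each site lies on at most $|B|$ routes.
\end{lemma}
\begin{proof}
A site of a route together with $v$ determines $x$, and a link determines $v$. This gives (R1) and both counts. Consider a path of links between the ends of the route given by $(x,v)$. It makes $L-1$ steps by vectors from $B$, and these sum to $(L-1)v$. By strict convexity all of them equal $v$, which is (R2).
\end{proof}

It remains to find a coloring with few survivors.

\begin{lemma}\label{lem:random}
Let $p\ge2$. Consider a route system with $L$ layers, $N$ sites, and $k$ routes, where $k\cdot e^{-L/p}\le N/3$. Then a uniformly random $p$-coloring $c$ has $\sigma(c)\le pN$ with probability at least $\frac12$.
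\end{lemma}
\begin{proof}
Let $T=pN$ and fix a blocking $\kappa$. Each route survives with probability $(1-\frac1p)^L\le e^{-L/p}$. These events are independent, as they concern disjoint sets of values of $c$. So at least $T$ routes survive with probability at most
$$\binom kT e^{-TL/p}\le\left(\frac{e\cdot k\,e^{-L/p}}{pN}\right)^T\le\left(\frac e6\right)^T\le2^{-pN}.$$
There are $p^N$ blockings, and $p^N2^{-pN}=(p/2^p)^N\le\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The squared Euclidean norm takes at most $dr^2$ values on $[r]^d$. Let $B\subseteq[r]^d$ be a largest set on which it is constant, so that $r^{d-2}/d\le|B|\le r^d$. This set is strictly convex: if $v,v_1,\dots,v_m\in B$ and $\sum_jv_j=mv$, then
$$\sum_{j=1}^m\|v_j-v\|^2=\sum_{j=1}^m\|v_j\|^2-m\|v\|^2=0.$$
Apply Lemma~\ref{lem:lines} with $Q=[Lr]^d$ and $X=[2Lr]^d$. We get a rigid system with $N$ sites and $k=(Lr)^d|B|$ routes. Choose a uniformly random $p$-coloring and build $(H,\T_H)$ as above. Since $k\le N^2$ and $p\le L\le N$, this takes time polynomial in $|G|$ and $N$.

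Properties (1) and (2) are immediate, and (3) follows from Lemma~\ref{lem:compose}. From $L\ge pd\ln r$ we get $k\cdot e^{-L/p}\le k\cdot r^{-d}\le(Lr)^d\le N/3$. Property~(4) now follows from Lemmas~\ref{lem:random} and~\ref{lem:compose}.

The route system and the values $\sigma(c)$ do not depend on $G$. The deterministic procedure can therefore go through all colorings and all blockings, in time bounded by a computable function of $p,d,r,L$, and use a coloring that minimizes $\sigma(c)$.
\end{proof}

\section{NP-hardness of a polynomial gap}\label{sec:det}

A deterministic polynomial-time reduction needs a coloring whose quality can be certified efficiently. We bound $\sigma(c)$ by the norm of a matrix, and estimate that norm by the trace method~\cite{fk}, which requires only limited independence.

\begin{lemma}\label{lem:trace}
Fix an integer $h\ge1$. Consider a route system with $L$ layers, $N$ sites, and $k\ge1$ routes, in which each site lies on at most $L$ routes. Let $p\le L$ be a power of two. In deterministic polynomial time one can find a $p$-coloring $c$ with
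$$\sigma(c)\le4h^2p^3k^{1/h}\cdot N/L .$$
\end{lemma}
\begin{proof}
For a coloring $c$, define a matrix $M$ with a column for each route and a row for each pair $(z,\gamma)$ of a site $z$ and a color $\gamma\in[p]$. If $z=\rho_i$ for some $i$, let
$$M[(z,\gamma),\rho]=\mathbf 1[c(\rho,i)=\gamma]-\tfrac1p .$$
All other entries are zero. Let $\Phi(c)=\operatorname{tr}\big((M^\top M)^h\big)$. The spectral norm of $M$ satisfies $\|M\|^2\le\Phi(c)^{1/h}$.

Given a blocking $\kappa$, let $u$ be the indicator vector of the rows $(z,\kappa(z))$. Then $\|u\|^2=N$, and $(M^\top u)_\rho=-L/p$ for every surviving route $\rho$. Since $\|M^\top u\|\le\|M\|\cdot\|u\|$, we obtain
\begin{equation}\label{eq:spectral}
\sigma(c)\cdot L^2/p^2\le\Phi(c)^{1/h}\cdot N .
\end{equation}

Now let the values $c(\rho,i)$ be uniform and $2h$-wise independent. The bipartite incidence graph of routes and sites has maximum degree at most $L$, and its edges correspond to the arguments $(\rho,i)$ of $c$. Expanding the trace gives
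$$\Phi(c)=\sum\ \prod_{a=1}^hM[(z^a,\gamma^a),\rho^a]\cdot M[(z^a,\gamma^a),\rho^{a+1}],$$
where the sum ranges over all closed walks $\rho^1,z^1,\dots,\rho^h,z^h,\rho^{h+1}=\rho^1$ in this graph and all $\gamma^1,\dots,\gamma^h\in[p]$.

Each factor depends only on the color of the edge being traversed, has mean zero, and has absolute value at most~1. If the walk traverses some edge exactly once, the product therefore has mean zero. Every other walk uses at most $h$ distinct edges. Such a walk is specified by its start ($k$ choices), the set of steps that use an edge for the first time (at most $2^{2h}$ choices), the edges taken in those steps (at most $L^h$ choices), and the edges taken in the remaining steps (at most $h^{2h}$ choices). Including the $p^h$ choices of colors, we get
$$\ex\,\Phi(c)\le k\cdot(4h^2pL)^h .$$

We use the usual small sample space. Let $\mathbb F$ be a field whose size is the least power of two that is at least $kL$. Identify the arguments $(\rho,i)$ with distinct elements of $\mathbb F$, and fix a map $\mathbb F\to[p]$ whose fibers have equal size. Evaluating a uniformly random polynomial of degree less than $2h$ and applying this map gives uniform $2h$-wise independent colors. There are at most $(2kL)^{2h}$ polynomials. We compute the rational number $\Phi(c)$ for each of them and keep a coloring with the least value. This value is at most the mean, so the claim follows from~\eqref{eq:spectral}.
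\end{proof}

This lemma gives a gap of about $L$, so we now want many layers and a low dimension.

\detso*
\begin{proof}
Fix $h$ with $h-10\ge(\frac16-\eps)(6h+2)$. Take an instance of the problem of Fact~\ref{fact:hard}. Pad it so that $p$ is a power of two, polynomial in the input size, with $p\ge\max\{|V(G)|,16h^2\}$. Let $L=p^h$ and
$$B=\{(a,a^2):a\in[L]\},\qquad Q=[L^2]\times[L^3],\qquad X=[2L^2]\times[2L^3].$$
The set $B$ is strictly convex, because $\sum_{j=1}^m(a_j,a_j^2)=m\cdot(a,a^2)$ implies $\sum_j(a_j-a)^2=0$. Lemma~\ref{lem:lines} gives a rigid system with $k=L^6=p^{6h}$ routes and $N=4k$ sites, each lying on at most $L$ routes. Lemma~\ref{lem:trace} then gives a coloring with
$$\sigma(c)\le16h^2\cdot p^3\cdot p^6\cdot k/p^h\le k/p^{h-10}.$$
Build $(H,\T_H)$ from this coloring as in Section~\ref{sec:step}. It has $n\le4pk\le p^{6h+2}$ vertices, so $p^{h-10}\ge\max\{n,k\}^{1/6-\eps}$. The construction takes polynomial time and is correct by Lemma~\ref{lem:compose}.
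\end{proof}

\section{Approximability of \so}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. The algorithm picks one path for each pair by a common greedy rule. If few of these paths disagree about the direction of an edge, many of them can be used together. Otherwise we find a single path along which many pairs can be rerouted.

\paragraph{Preprocessing}
First discard the pairs that are not routable, and number the others $1,\dots,\ell$. Next we eliminate cycles in the standard way~\cite{ckn,gm}. While $G$ has a cycle, direct its edges along it and contract it to one vertex. We keep parallel arcs and edges, and we delete loops, directing them arbitrarily. All pairs stay routable. Each contracted set is strongly connected by the arcs and directions already fixed, so a pair satisfied in the contracted graph is also satisfied in the original one.

By a \emph{component} we mean a connected component of $(V,E)$. Once no cycle is left, each component is a tree. Moreover, the components have a topological order, in which every arc leads to a strictly later component. In particular, a path never returns to a component that it has left.

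Finally, for each $i$, add a new vertex with an arc to $s_i$ and a new vertex with an arc from $t_i$, and use these as the terminals of pair $i$. Now the $2\ell$ terminals are distinct one-vertex components, no arc enters a source, and no arc leaves a sink.

\begin{definition}[Greedy path]
Fix a linear order on the arcs. The \emph{greedy path} $P_i$ starts at $s_i$. Whenever it is in a component $C\ne\{t_i\}$, it selects the first arc leaving $C$ whose head reaches $t_i$. It follows the tree $C$ to the tail of that arc and then traverses the arc.
\end{definition}

The current vertex always reaches $t_i$, so a suitable arc always exists and $P_i$ ends at $t_i$. Two paths \emph{conflict} in a component if they traverse one of its edges in opposite directions.

\begin{definition}[Departure]
Pair $j$ \emph{departs from} pair $i$ if there is a component $C$ such that $P_i$ and $P_j$ conflict in $C$, and the head of the arc by which $P_j$ leaves $C$ does not reach $t_i$. We write $J_i$ for the set of pairs that depart from $i$.
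\end{definition}

\begin{lemma}\label{lem:depart}
If $P_i$ and $P_j$ conflict, then $j\in J_i$ or $i\in J_j$.
\end{lemma}
\begin{proof}
Suppose they traverse an edge $e$ of a component $C$ in opposite directions. Then they leave the tree $C$ on different sides of $e$, and hence by different arcs. By symmetry, assume that the arc of $P_j$ comes first in the order. As $P_i$ did not select this arc, its head does not reach $t_i$.
\end{proof}

The next lemma is the core of the algorithm. The pairs of $J_i$ approach $P_i$ through vertices that reach $t_i$, and move away from it through vertices that do not. This lets us orient the two regions independently.

\begin{lemma}\label{lem:spine}
For every $i$, an orientation satisfying at least $|J_i|/8$ pairs can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $P=P_i$, and let $C_1,\dots,C_m$ be the components that it visits, in order. We partition the vertices into three unions of components:
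$$Z=C_1\cup\dots\cup C_m,\qquad U=\{u\notin Z: u\text{ reaches }t_i\},\qquad W=\{w: w\text{ does not reach }t_i\}.$$
For $z\in Z$, let $\pi(z)$ be the vertex of $P$ nearest to $z$ in the tree containing $z$. The undirected edges within $Z$ are partitioned into the edges of $P$ and the edges of the trees $\pi^{-1}(v)$, $v\in V(P)$.

For $u\in U$, let $\In(u)$ be the set of those $x\in Z$ for which some $u$--$x$ path has all its vertices other than $x$ in $U$. For $w\in W$, let $\Out(w)$ be the set of those $y\in Z$ for which some $y$--$w$ path has all its vertices other than $y$ in $W$. Each of these sets depends only on the component of its argument.

\medskip\noindent\emph{Long and short pairs.}
Let $j\in J_i$, and let $C_g$ be a component witnessing this. Then $s_j\in U$ and $t_j\in W$. The first vertex of $P_j$ in $Z$ belongs to $\In(s_j)$, and by acyclicity it lies in one of $C_1,\dots,C_g$. After leaving $C_g$, the path $P_j$ enters $W$ and stays there. So its last vertex in $C_g$ belongs to $\Out(t_j)$. Hence the indices
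$$a_j=\min\{a: C_a\cap\In(s_j)\ne\emptyset\},\qquad b_j=\max\{b: C_b\cap\Out(t_j)\ne\emptyset\}$$
are well defined and satisfy $a_j\le g\le b_j$. We choose $x_j\in\In(s_j)$ and $y_j\in\Out(t_j)$ as follows.
\begin{itemize}
\item If $a_j<b_j$, call $j$ \emph{long}. Pick any $x_j\in C_{a_j}\cap\In(s_j)$ and $y_j\in C_{b_j}\cap\Out(t_j)$. Then $\pi(x_j)$ comes strictly before $\pi(y_j)$ on $P$.
\item If $a_j=g=b_j$, call $j$ \emph{short}. Let $x_j$ and $y_j$ be the first and the last vertex of $P_j$ in $C_g$. Since $a_j=g$, the path $P_j$ first meets $Z$ in $C_g$, so indeed $x_j\in\In(s_j)$. The tree path from $x_j$ to $y_j$ traverses an edge of $P$ backwards. Therefore $\pi(x_j)$ comes strictly after $\pi(y_j)$ on $P$.
\end{itemize}
Let $J$ be the larger of these two classes, so that $|J|\ge|J_i|/2$.

\medskip\noindent\emph{Orienting $Z$.}
Direct the edges of $P$ along $P$ if $J$ is the class of long pairs, and against $P$ otherwise. Let $\prec$ be the linear order on $V(P)$ that lists the vertices in $C_1$, then those in $C_2$, and so on, following the chosen direction within each component. In both cases $\pi(x_j)\prec\pi(y_j)$ for all $j\in J$.

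Label every vertex of $P$ as an \emph{entry} or an \emph{exit}. Call $j\in J$ \emph{good} if $\pi(x_j)$ is an entry and $\pi(y_j)$ is an exit. These two vertices differ, so a uniformly random labeling makes $j$ good with probability $\frac14$. By the method of conditional expectations we find a labeling with at least $|J|/4$ good pairs. Direct each tree $\pi^{-1}(v)$ towards $v$ if $v$ is an entry, and away from $v$ if $v$ is an exit.

\medskip\noindent\emph{Orienting $U$ and $W$.}
For $u\in U$, let $\lambda(u)$ be the $\prec$-least entry in $\pi(\In(u))$, if there is one. We orient $U$ so that there is a directed path from $u$ to $\lambda(u)$ whenever $\lambda(u)$ is defined.

Process the components $C\subseteq U$ in reverse topological order. The function $\lambda$ is constant on $C$, and if it is undefined there, we orient $C$ arbitrarily. Otherwise pick $u\in C$ and $x\in\In(u)$ with $\pi(x)=\lambda(u)$, together with a path witnessing $x\in\In(u)$. Let $(u',u'')$ be the arc by which this path leaves $C$, and direct the tree $C$ towards $u'$. It suffices to check that $u''$ has a directed path to $\lambda(u)$. If $u''=x$, this holds because $\pi(x)$ is an entry. Otherwise $u''$ lies in a component of $U$ that has already been processed, and $x\in\In(u'')\subseteq\In(u)$. Then $\lambda(u'')=\lambda(u)$ and the path exists by induction.

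For $w\in W$, let $\mu(w)$ be the $\prec$-greatest exit in $\pi(\Out(w))$, if there is one. The same procedure with all directions reversed orients $W$ so that there is a directed path from $\mu(w)$ to $w$ whenever $\mu(w)$ is defined. As $Z$, $U$, and $W$ are disjoint unions of components, every edge has received exactly one direction.

\medskip\noindent\emph{Good pairs are satisfied.}
For a good pair $j$, both $\lambda(s_j)$ and $\mu(t_j)$ are defined, and
\begin{equation}\label{eq:order}
\lambda(s_j)\preceq\pi(x_j)\prec\pi(y_j)\preceq\mu(t_j).
\end{equation}
We only need a directed path from $\lambda(s_j)$ to $\mu(t_j)$. If $J$ consists of long pairs, then $P$ is a directed path visiting its vertices in the order $\prec$, and we are done.

Suppose that $J$ consists of short pairs. The component of $\lambda(s_j)$ has index at least $a_j$, and the component of $\mu(t_j)$ has index at most $b_j=a_j$. By~\eqref{eq:order}, both vertices lie in $C_{a_j}$. The part of $P$ inside this component is a directed path that follows $\prec$, so we are done again. Altogether at least $|J|/4\ge|J_i|/8$ pairs are satisfied, and every step takes polynomial time.
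\end{proof}

\algso*
\begin{proof}
Assume $\ell\ge1$. Preprocess the instance, and compute the greedy paths and the sets $J_i$. If $|J_i|\ge2\sqrt\ell$ for some $i$, then Lemma~\ref{lem:spine} satisfies at least $\sqrt\ell/4$ pairs.

Otherwise, consider the graph on $[\ell]$ in which $i$ and $j$ are adjacent when $P_i$ and $P_j$ conflict. By Lemma~\ref{lem:depart} it has at most $\sum_i|J_i|\le2\ell\sqrt\ell$ edges, so its average degree is at most $4\sqrt\ell$. The minimum-degree greedy algorithm attains Tur\'an's bound, and so finds an independent set of size at least $\ell/(4\sqrt\ell+1)\ge\sqrt\ell/5$. The corresponding paths agree on every shared edge. We direct their edges along them and orient the rest of the graph arbitrarily.
\end{proof}

\section{Final remarks and open problems}

Assuming FPT $\ne$ W[1], the best factor for $k$-\so lies between $\sqrt k\cdot2^{-\Oh(\sqrt{\log k\log\log k})}$ and $\Oh(\sqrt k)$, both in polynomial time and in FPT time. The loss in the lower bound comes mainly from Behrend's construction. We do not know whether an $o(\sqrt k)$-approximation exists, or whether $\ell$ routable pairs always include $\omega(\sqrt\ell)$ pairs that can be satisfied together.

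It also remains open whether Theorem~\ref{thm:poly} holds under P $\ne$ NP alone. A full derandomization of Lemma~\ref{lem:random} would have consequences in Ramsey theory. Take a 2-colored rigid system, and join two routes when they have different colors at a common site. The resulting graph is triangle-free and has independence number $\sigma(c)$. One would thus obtain explicit triangle-free graphs on $k$ vertices with independence number $k^{1/2+\eps}$, whereas the best explicit bound we know of is Alon's $\Oh(k^{2/3})$~\cite{alon}.

Finally, our instances are far from planar. The question raised in~\cite{cfs,wlo}, whether the planar case admits a constant-factor FPT approximation, is not settled by our results.

\end{document}
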